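\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{Subrank Geometry over Arbitrary Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the geometric rank of a tensor of order $d$ is at most a constant times the $(d-1)$st power of its subrank. This holds over every field, and the exponent is optimal. We then determine how subrank behaves under an arbitrary field extension. If the ground field is existentially closed in the extension, then no subrank changes. In all other cases, some tensors have subrank at least $n$ over the extension and $O(n^{1/(d-1)})$ over the ground field, and no larger gap is possible. Such a gap can be made to detect the solvability of any given system of polynomial equations.
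\end{abstract}

\section{Introduction}

Let $V_1,\ldots,V_d$ be finite-dimensional vector spaces over a field $K$, where $d\geq 3$. A \emph{tensor} of order $d$ is a multilinear form $T:V_1\times\cdots\times V_d\to K$. Composing $T$ with a tuple $\pi$ of linear maps $\pi_i:K^{r_i}\to V_i$ gives a \emph{restriction} $T\circ\pi$ of format $r_1\times\cdots\times r_d$. We seek restrictions that are diagonal:
\begin{equation}\label{eq:diag}
T(\pi_1x_1,\ldots,\pi_dx_d)\,\,=\,\,\sum_{l=1}^r x_{1l}\,x_{2l}\cdots x_{dl}.
\end{equation}
The right hand side is the \emph{unit tensor} $I_r$. For a field $F\supseteq K$, the \emph{subrank} $Q_F(T)$ is the largest $r$ such that (\ref{eq:diag}) has a solution $\pi$ with entries in $F$. This notion is due to Strassen \cite{Str}. Note that the maps $\pi_i$ in any solution are injective.

The standard upper bound for subrank comes from the affine variety
$$ Z(T)\,\,=\,\,\bigl\{(v_1,\ldots,v_{d-1})\,:\,T(v_1,\ldots,v_{d-1},\,\cdot\,)=0\bigr\}, $$
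taken over the algebraic closure $\Kb$. Its codimension is the \emph{geometric rank} $\GR(T)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}. If $K=\FF_q$, then the proportion of $V_1\times\cdots\times V_{d-1}$ that lies in $Z(T)$ is written as $q^{-\AR(T)}$. This defines the \emph{analytic rank} $\AR(T)$ of Gowers and Wolf \cite{GW}. We recall the basic facts from \cite{KMZ}.

\begin{proposition}\label{prop:basic}
Geometric rank is invariant under field extension and additive on direct sums. It does not increase under restrictions or limits. In particular,
$$ Q_K(T)\,\leq\, Q_F(T)\,\leq\, \GR(T)\qquad\hbox{for all fields } F\supseteq K. $$
\end{proposition}

\begin{proof}
Dimension is invariant under field extension, and $Z(S\oplus T)=Z(S)\times Z(T)$. Every component of the cone $Z(T)$ contains the origin. Hence the preimage of $Z(T)$ under $(\pi_1,\ldots,\pi_{d-1})$ has codimension at most $\GR(T)$, and that preimage lies in $Z(T\circ\pi)$. The dimension of $Z(T)$ at the origin is upper semicontinuous in $T$, which takes care of limits. Finally, $\GR(I_r)=r\cdot\GR(I_1)=r$.
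\end{proof}

This paper is about the size of the gaps in these two inequalities. The first of our two questions goes back to \cite{KMZ}.

\begin{problem}\label{prob:gr}
How large can the geometric rank be in terms of the subrank?
\end{problem}

Derksen, Makam and Zuiddam \cite{DMZ} showed that a general tensor of format $n\times\cdots\times n$ over $\Kb$ has subrank $\Theta(n^{1/(d-1)})$. Its geometric rank is $n$. Chen and Ye \cite{CY2} proved a matching quadratic bound for $d=3$ over any field. For $d\geq 4$ they obtained a polynomial bound over algebraically closed fields.

\begin{problem}\label{prob:ext}
Given a field extension $F/K$, find the order of growth of
$$ \mu_{F/K}(n)\,\,=\,\,\min\bigl\{\,Q_K(T)\,:\,T \hbox{ is a tensor of order $d$ over $K$ with } Q_F(T)\geq n\,\bigr\}. $$
\end{problem}

Other notions of rank suggest linear growth. Real and complex tensor rank agree up to a factor of $d$, by \cite{Bal}, and analytic rank is stable up to a constant factor, by \cite{CY1,MZ}. However, the answer for $\CC/\RR$ and $d=3$ is $\sqrt n$. The lower bound is due to Biaggi, Draisma and Eggleston \cite{BDE}. The upper bound comes from an example that was communicated by Zuiddam and appears in \cite[\S 2]{BDE}. Table \ref{tab:known} collects the earlier results that are closest to ours.

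\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Fields & Order & Result & Reference\\ \hline
$K=\Kb$ & any $d$ & general tensors have $Q_K=\Theta(n^{1/(d-1)})$ & \cite{DMZ}\\ \hline
$K=\Kb$ & any $d$ & $\GR$ is at most a polynomial in $Q_K$ & \cite{CY2}\\ \hline
any $K$ & $d=3$ & $\GR=O(Q_K^2)$ & \cite{CY2}\\ \hline
$\CC/\RR$ & $d=3$ & $\mu_{\CC/\RR}(n)\geq\lfloor\sqrt n\rfloor$ & \cite{BDE}\\ \hline
$\CC/\RR$ & $d=3$ & $\mu_{\CC/\RR}(n)\leq\sqrt{20n}$ & Zuiddam; see \cite{BDE}\\ \hline
\end{tabular}
\caption{Earlier work on Problems \ref{prob:gr} and \ref{prob:ext}.}\label{tab:known}
\end{table}

We answer both questions, up to constant factors, for all fields and all orders.

\begin{theorem}\label{thm:gr}
Every tensor $T$ of order $d$ over $K$ satisfies
$$
\GR(T)\,<\,\bigl(Q_K(T)+1\bigr)^{d-1}\ \hbox{ if $K$ is infinite},\qquad
\AR(T)\,<\,\bigl(Q_K(T)+1\bigr)^{d-1}\ \hbox{ if $K$ is finite}.
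$$
There is a constant $C_d$, independent of $K$, such that $\GR(T)\leq C_d\cdot Q_K(T)^{d-1}$. For no field can the exponent $d-1$ be lowered.
\end{theorem}

Recall that $K$ is \emph{existentially closed} in $F$ if every finite system of polynomial equations over $K$ that has a solution in $F$ also has one in $K$. This fails for all proper algebraic extensions.

\begin{theorem}\label{thm:ext}
If $K$ is existentially closed in $F$, then $Q_K(T)=Q_F(T)$ for all tensors $T$ over $K$. For every other field extension we have $\,\mu_{F/K}(n)=\Theta\bigl(n^{1/(d-1)}\bigr)$.
\end{theorem}

Lower bounds on subrank come first. In Section 2 we find the exact value of the geometric rank that forces a tensor to restrict to all tensors whose first $d-1$ dimensions are prescribed. Section 3 attaches a linear space of tensors to a projective variety. It shows that subspaces which impose few conditions on these tensors must come from a rational point of that variety. In Section 4 we use this to turn any system of equations into a gap in subrank (Theorem \ref{thm:gap}), and we deduce Theorem \ref{thm:ext}. Section 5 returns to the real numbers, where $\sqrt{20n}$ is improved to $\sqrt{6n}$. The best constants in Theorems \ref{thm:gr} and \ref{thm:ext} are not determined here.

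\section{Restrictions}

A tensor of sufficiently high rank restricts to every tensor of a fixed small format. This principle is known as \emph{universality}; see Kazhdan and Ziegler \cite{KZ} and Bik, Danelon, Draisma and Eggermont \cite{BDDE}. The inequalities in Theorem \ref{thm:gr} follow from a sharp form of it.

\begin{theorem}\label{thm:univ}
Fix positive integers $r_1,\ldots,r_d$ and set $N=r_1r_2\cdots r_{d-1}$. Suppose that $K$ is infinite and $\GR(T)\geq N$, or that $K$ is finite and $\AR(T)\geq N$. Then every tensor over $K$ of format $r_1\times\cdots\times r_d$ is a restriction of $T$ over $K$.
\end{theorem}

As in \cite[\S 2]{BDE}, we choose $\pi_1,\ldots,\pi_{d-1}$ so that a flattening has full rank, and we then obtain $\pi_d$ by solving linear equations. To control the flattening, we treat each potential kernel vector separately. This requires the following known lemma, whose counting version is a standard tool for analytic rank \cite{Lov}.

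\begin{lemma}\label{lem:affine}
Let $\Phi:U_1\times\cdots\times U_k\to U$ be a polynomial map of $K$-vector spaces that is affine in each argument, and let $\Phi^{\rm top}$ be its $k$-linear part. Over $\Kb$, the dimension of the zero set of $\Phi$ is at most that of the zero set of $\Phi^{\rm top}$. If $K$ is finite, then $\Phi$ has at most as many zeros over $K$ as $\Phi^{\rm top}$.
\end{lemma}

\begin{proof}
Write $u'=(u_2,\ldots,u_k)$ and $\Phi'(u_1,u')=\Phi(u_1,u')-\Phi(0,u')$. For fixed $u'$, the zero set of $\Phi(\,\cdot\,,u')$ is empty or a translate of the kernel of $\Phi'(\,\cdot\,,u')$. Summing over $u'$, we see that $\Phi$ has at most as many zeros as $\Phi'$. Stratifying the points $u'$ by the rank of $\Phi'(\,\cdot\,,u')$ gives the same inequality for dimensions. The map $\Phi'$ is linear in $u_1$ and affine in the other arguments, and its $k$-linear part is $\Phi^{\rm top}$. Repeating this step for $u_2,\ldots,u_k$ leads to $\Phi^{\rm top}$.
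\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $E=K^{r_1}\otimes\cdots\otimes K^{r_{d-1}}$, so that $\dim E=N$. Let $P$ be the affine space of tuples $\pi=(\pi_1,\ldots,\pi_{d-1})$. Each such tuple defines a linear map
$$ T_\pi:E\to V_d^*,\qquad x_1\otimes\cdots\otimes x_{d-1}\,\mapsto\,T(\pi_1x_1,\ldots,\pi_{d-1}x_{d-1},\,\cdot\,). $$
It suffices to find $\pi$ over $K$ such that $T_\pi$ is injective. Indeed, the transpose $V_d\to E^*$ is then surjective. A tensor $S$ of format $r_1\times\cdots\times r_d$ is a linear map $K^{r_d}\to E^*$. It lifts to a map $\pi_d:K^{r_d}\to V_d$, and we get $S=T\circ(\pi_1,\ldots,\pi_d)$.

For a nonzero vector $e\in E\otimes\Kb$, consider the variety $P_e=\{\pi\in P:T_\pi(e)=0\}$. Choose an index $j=(j_1,\ldots,j_{d-1})$ such that the coordinate $e_j$ is nonzero. Let $v_i$ be column $j_i$ of the matrix $\pi_i$, and fix all the other columns arbitrarily. Then $T_\pi(e)$ is affine in each of $v_1,\ldots,v_{d-1}$. Its $(d-1)$-linear part is
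$$ e_j\cdot T(v_1,\ldots,v_{d-1},\,\cdot\,). $$
Lemma \ref{lem:affine} applies for every choice of the other columns. Hence $P_e$ has codimension at least $\GR(T)$ in $P$. If $K=\FF_q$ and $e\in E$, then the proportion of $K$-points of $P$ that lie in $P_e$ is at most $q^{-\AR(T)}$.

Let $K$ be infinite. The incidence variety $\{(\pi,[e]):\pi\in P_e\}\subset P\times\PP^{N-1}$ has dimension at most $\dim P-\GR(T)+N-1<\dim P$. So the tuples $\pi$ for which $T_\pi$ is not injective form a proper subvariety of $P$. Its complement has a $K$-point.

Let $K=\FF_q$. There are fewer than $q^N$ nonzero vectors $e\in E$, and $q^N\cdot q^{-\AR(T)}\leq1$. Hence some $K$-point of $P$ lies in none of the corresponding sets $P_e$.
\end{proof}

\begin{example}\rm
The hypothesis $\GR(T)\geq N$ cannot be relaxed. Take $r_d=N$, and let $S$ be given by an isomorphism $K^N\to E^*$. Every restriction of $I_{N-1}$ defines a map $K^{N}\to E^*$ of rank at most $N-1$. Thus $S$ is not a restriction of $I_{N-1}$, whose geometric rank is $N-1$.
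\hfill$\diamondsuit$
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:gr}]
The unit tensor $I_r$ with $r=Q_K(T)+1$ is not a restriction of $T$. Theorem \ref{thm:univ} with $r_1=\cdots=r_d=r$ gives the two displayed inequalities. By Moshkovitz and Zhu \cite{MZ}, there is a constant $C'_d$ such that $\GR(T)\leq C'_d\cdot\AR(T)$ over all finite fields. A nonzero tensor has $Q_K(T)\geq1$, so we may take $C_d=2^{d-1}\max(1,C'_d)$.

For $K=\Kb$, the exponent is optimal because of the general tensors in \cite{DMZ}. For $K\neq\Kb$, optimality follows from Proposition \ref{prop:basic} and the upper bound on $\mu_{\Kb/K}$ in Theorem \ref{thm:ext}. That upper bound is proved in Section 4, independently of the present section.
\end{proof}

Theorem \ref{thm:gr} bounds every parameter that is dominated by geometric or analytic rank. The \emph{border subrank} $\underline{Q}(T)$ is the largest $r$ such that $I_r$ lies in the Zariski closure of the set of restrictions of $T$ over $\Kb$; see \cite{BCDR}. The \emph{partition rank} ${\rm PR}(T)$ is the least number of multilinear forms, each a product of two forms of lower order, whose sum is $T$. The next corollary extends bounds of \cite{CY2} from $d=3$ to all orders.

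\begin{corollary}
Let $S$ and $T$ be tensors of order $d$ over any field $K$. Then
$$ \underline{Q}(T)\,\leq\, C_d\,Q_K(T)^{d-1}\qquad\hbox{and}\qquad
Q_K(S\oplus T)\,\leq\, C_d\bigl(Q_K(S)^{d-1}+Q_K(T)^{d-1}\bigr). $$
If $K$ is finite, then ${\rm PR}(T)=O(Q_K(T)^{d-1})$, with a constant that depends only on $d$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:basic} gives $\underline{Q}(T)\leq\GR(T)$ and $Q_K(S\oplus T)\leq\GR(S)+\GR(T)$. By \cite[Theorem 1.1]{CY3}, over any finite field, ${\rm PR}(T)$ is at most $\AR(T)$ times a constant depending only on $d$. Now apply Theorem \ref{thm:gr}.
\end{proof}

\section{Subspaces}

We turn to tensors whose subrank is small over one field and large over another. Zuiddam's example in \cite[\S 2]{BDE} adds to a complex unit tensor and its conjugate a general real tensor that vanishes on both of their blocks. Its real subrank is then bounded by a parameter count as in \cite{DMZ}. We follow the same plan, with the pair of conjugate points replaced by an arbitrary variety. The parameter count now requires knowing which subspaces impose few conditions on the added tensor. This is the topic of the present section.

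Fix quadratic forms $q_1,\ldots,q_k\in K[x_0,\ldots,x_m]$ on $W=K^{m+1}$. For a field $F\supseteq K$, let $X(F)$ be the set of their common zeros in $\PP^m(F)$. A subscript $F$ denotes extension of scalars. We define
$$ \cJ\,\,=\,\,\bigl\{\,\hbox{$d$-linear forms $\gamma$ on $W$}\,:\,\hbox{the polynomial }\gamma(x,\ldots,x)\hbox{ lies in }\langle q_1,\ldots,q_k\rangle\,\bigr\}. $$
The space $\cJ_F$ contains every product of an alternating form in two of the arguments with a multilinear form in the other $d-2$ arguments.

\begin{lemma}\label{lem:local}
Let $E_1,\ldots,E_d$ be nonzero subspaces of $W_F$. Unless they are all equal to one line that represents a point of $X(F)$, the restriction map $\cJ_F\to(E_1\otimes\cdots\otimes E_d)^*$ has rank at least $\frac14\prod_{i=1}^d\dim E_i$.
\end{lemma}

\begin{proof}
Suppose first that all $E_i$ are lines. We must show that the map is nonzero. If two of the lines differ, then we use an alternating form in those two arguments. Otherwise they are all spanned by a vector $w$, and $q_j(w)\neq0$ for some $j$. Choose a coordinate $x_a$ with $x_a(w)\neq0$, and take any $\gamma$ with $\gamma(x,\ldots,x)=q_j\,x_a^{d-2}$.

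Now write $e_i=\dim E_i$ and assume, after relabeling, that $e_1\geq2$. Set $e=\dim(E_1\cap E_2)$. By extending a basis of $E_1\cap E_2$ to bases of $E_1$ and $E_2$, we see that the wedge product $E_1\otimes E_2\to\bigwedge^2W_F$ has rank $e_1e_2-\binom{e+1}{2}$. Its transpose is the restriction of alternating forms to $E_1\times E_2$. Hence the rank in question is at least
$$ \Bigl(e_1e_2-\tbinom{e+1}{2}\Bigr)\cdot e_3\cdots e_d. $$
If $e\leq1$ then $\binom{e+1}{2}\leq\frac12e_1e_2$. If $e\geq2$ then $\binom{e+1}{2}\leq\frac34e^2\leq\frac34e_1e_2$.
\end{proof}

Fix a positive integer $n$ and set $V=W\otimes K^n$. A linear form $f$ on $K^n$ induces a map $V\to W$, which we also denote by $f$. Let $\cG$ be the space of tensors on $V\times\cdots\times V$ spanned by
\begin{equation}\label{eq:gens}
\gamma\circ(f_1,\ldots,f_d),\qquad\hbox{where }\gamma\in\cJ\hbox{ and }f_1,\ldots,f_d\in(K^n)^*.
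\end{equation}
If $[w]\in X(F)$, then every tensor in $\cG_F$ vanishes when all its arguments lie in $w\otimes F^n$. The following result is a quantitative converse. It matters that the point it produces is defined over $F$.

\begin{proposition}\label{prop:subspaces}
Let $A_1,\ldots,A_d$ be subspaces of $V_F$ of dimension $s\geq2$. Suppose that the restriction map $\cG_F\to(A_1\otimes\cdots\otimes A_d)^*$ has rank less than $s^d/8$. Then there exist a point $[w]\in X(F)$ and subspaces $B_i\subseteq A_i\cap(w\otimes F^n)$ such that $\prod_{i=1}^d\dim B_i>s^d/2$.
\end{proposition}

\begin{proof}
We filter each $A_i$ greedily. Start with $A_{i,0}=A_i$. As long as $A_{i,j-1}\neq0$, choose $f_{i,j}\in(F^n)^*$ such that $f_{i,j}(A_{i,j-1})$ has the largest possible dimension, and set
$$ E_{i,j}\,=\,f_{i,j}(A_{i,j-1})\,\subseteq\,W_F\qquad\hbox{and}\qquad A_{i,j}\,=\,A_{i,j-1}\cap\ker f_{i,j}. $$
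For fixed $i$, the dimensions of the $E_{i,j}$ are positive, they weakly decrease with $j$, and their sum is $s$. Choose complements $A_{i,j-1}=C_{i,j}\oplus A_{i,j}$. Then $A_i=\bigoplus_jC_{i,j}$. The map $f_{i,j}$ sends $C_{i,j}$ isomorphically onto $E_{i,j}$, and it vanishes on $C_{i,j'}$ for $j'>j$.

The space $A_1\otimes\cdots\otimes A_d$ is the direct sum of the blocks $C_{\bf j}=C_{1,j_1}\otimes\cdots\otimes C_{d,j_d}$, indexed by ${\bf j}=(j_1,\ldots,j_d)$. For $\gamma\in\cJ_F$, the tensor $\gamma\circ(f_{1,j_1},\ldots,f_{d,j_d})\in\cG_F$ vanishes on $C_{\bf j'}$ unless ${\bf j'}\leq{\bf j}$ coordinatewise. On $C_{\bf j}$ it agrees with the restriction of $\gamma$ to $E_{1,j_1}\otimes\cdots\otimes E_{d,j_d}$. By this block triangular structure, the rank of our restriction map is at least
\begin{equation}\label{eq:blocks}
\sum_{\bf j}\,{\rm rank}\bigl(\cJ_F\to(E_{1,j_1}\otimes\cdots\otimes E_{d,j_d})^*\bigr).
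\end{equation}
Call ${\bf j}$ \emph{exceptional} if $E_{1,j_1}=\cdots=E_{d,j_d}$ is a line that represents a point of $X(F)$. Let $\nu$ be the number of exceptional indices. Each of their blocks has dimension one, so Lemma \ref{lem:local} shows that (\ref{eq:blocks}) is at least $(s^d-\nu)/4$. Our hypothesis gives $\nu>s^d/2$.

Let $B_i$ be the first member of the chain $A_{i,0}\supset A_{i,1}\supset\cdots$ on which every $f\in(F^n)^*$ has rank at most one. Exactly $\dim B_i$ of the spaces $E_{i,j}$ are lines, and these lines are images of subspaces of $B_i$. Hence $\prod_i\dim B_i\geq\nu>s^d/2$. In particular, $\dim B_i>s/2\geq1$ for all $i$.

The maps $f|_{B_i}:B_i\to W_F$ form a linear space of maps of rank at most one. Any two nonzero members have the same kernel or the same image, since otherwise their sum has rank two. If two of them have different images, it follows that all nonzero members have the same kernel. That kernel is nonzero because $\dim B_i\geq2$. This is impossible, as no nonzero vector of $V_F$ is killed by every $f$. Therefore all images lie in one line $Fw_i$, which means that $B_i\subseteq w_i\otimes F^n$. Since an exceptional index exists, the lines $Fw_1,\ldots,Fw_d$ coincide and represent a point of $X(F)$.
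\end{proof}

\section{Extensions}

We now show that subrank can detect the solvability of any system of equations, with a gap of the largest order allowed by Theorem \ref{thm:gr}. Introducing new unknowns for products reduces every finite system to one of degree at most two. This does not change the fields over which it is solvable.

\begin{theorem}\label{thm:gap}
Let $\Sigma$ be a finite system of equations of degree at most two in $m$ unknowns over a field $K$. For every $n\geq1$ there is a tensor $T$ of order $d$ over $K$, with all dimensions equal to $(m+1)n$, such that the following holds for all fields $F\supseteq K$:
$$
\begin{array}{ll}
Q_F(T)\,\geq\, n & \hbox{if $\Sigma$ has a solution in $F$},\smallskip\\
Q_F(T)\,<\,\bigl(24\,d^2(m+1)\,n\bigr)^{1/(d-1)}\quad & \hbox{otherwise}.
\end{array}
$$
\end{theorem}

Over a finite field we cannot simply pick a general element of $\cG$. We use a degree bound instead, in the manner of Heintz and Schnorr \cite{HS}. It shows that a random choice with coefficients $0$ and $1$ works over every field.

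\begin{lemma}\label{lem:count}
Consider a linear system $\Lambda(\pi)\,g=b(\pi)$ in $D$ unknowns $g$. Suppose that the entries of $\Lambda$ and $b$ are polynomials over $\Kb$ of degree at most $d$ in $M\geq 1$ parameters $\pi$, and let $\rho\geq3dM$ be an integer. Let $\mathcal{B}$ be the set of $g\in\{0,1\}^D$ that solve the system for some $\pi\in\Kb^M$ with ${\rm rank}\,\Lambda(\pi)\geq\rho$. Then $|\mathcal{B}|\leq3^{-M}\,2^D$.
\end{lemma}

\begin{proof}
Assume $\mathcal{B}\neq\emptyset$, and choose one witness $\pi$ for each $g\in\mathcal{B}$. Replace the system by $\rho$ general linear combinations of its equations. Now $\Lambda$ has $\rho$ rows, and it has rank $\rho$ at each of the finitely many witnesses. Let $U\subseteq\Aff^M$ be the open set where its rank is $\rho$. The solution set $Y\subseteq U\times\Aff^D$ is a bundle of affine spaces over $U$, so it is irreducible of dimension $M+D-\rho$. Let $Z$ be the closure of its image in $\Aff^D$. Then $\mathcal{B}\subseteq Z$. Write $M-j$ for the dimension of a general fiber of $Y\to Z$. We have $0\leq j\leq M$ and $\dim Z=D-\rho+j$.

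A general affine subspace $L\subseteq\Aff^D$ of dimension $\rho-j$ meets $Z$ in $\deg Z$ points, whose fibers are non-empty of pure dimension $M-j$. A general affine subspace $L'\subseteq\Aff^M$ of dimension $j$ meets each of these fibers in a non-empty finite set. Thus our $\rho$ equations have at least $\deg Z$ isolated solutions on $L'\times L\simeq\Aff^j\times\Aff^{\rho-j}$. They have bidegree at most $(d,1)$. B\'ezout's bound for isolated solutions in $\PP^j\times\PP^{\rho-j}$ (see \cite[Chapter 12]{Ful}) yields $\deg Z\leq\binom{\rho}{j}d^{\,j}$.

An irreducible variety $Z\subseteq\Aff^D$ contains at most $2^{\dim Z}\deg Z$ points of $\{0,1\}^D$. This follows by induction on the dimension: if $\dim Z>0$, then some coordinate $g_a$ is not constant on $Z$, and we intersect with the two hyperplanes $g_a=0$ and $g_a=1$. Setting $x=\rho/M$ and using $\binom{\rho}{j}\leq({\rm e}\,x)^M$, where ${\rm e}$ is Euler's number, we get
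$$ |\mathcal{B}|\,\,\leq\,\,\binom{\rho}{j}(2d)^j\,2^{D-\rho}\,\,\leq\,\,\Bigl(\frac{2\,{\rm e}\,d\,x}{2^x}\Bigr)^{M}\,2^D. $$
For $x\geq3d$ and $d\geq3$, the fraction is at most $6\,{\rm e}\,d^2/8^d\leq 54\,{\rm e}/512<1/3$.
\end{proof}

The homogenization of $\Sigma$ may have rational points at infinity. These are handled by the following form of the slice rank bound for unit tensors \cite{ST}.

\begin{lemma}\label{lem:slice}
If $I_s$ vanishes on a product of subspaces $B_1\times\cdots\times B_d$ of $F^s$, then $\prod_i\dim B_i<s^d/2$.
\end{lemma}

\begin{proof}
For $i<d$, let $L_i$ be the set of positions that occur as the first nonzero coordinate of a vector in $B_i$. Define $L_d$ in the same way, using last nonzero coordinates. Then $|L_i|=\dim B_i$. If a position $l$ were in all $L_i$, then $I_s$ evaluated at the corresponding vectors would have exactly one nonzero term. Hence $\sum_i\dim B_i\leq(d-1)s$. The inequality of arithmetic and geometric means gives $\prod_i\dim B_i\leq(1-1/d)^ds^d<s^d/2$.
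\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Homogenize $\Sigma$ to quadratic forms $q_1,\ldots,q_k$ by means of a new variable $x_0$, and let $W,X,V,\cG$ be as in Section 3. The solutions of $\Sigma$ in $F$ are the points of $X(F)$ with $x_0\neq0$. Write vectors in $V=W^n$ as $v=(v^{1},\ldots,v^{n})$, and define
$$ T_0(v_1,\ldots,v_d)\,\,=\,\,\sum_{l=1}^n x_0(v_1^{l})\,x_0(v_2^{l})\cdots x_0(v_d^{l}). $$
We shall take $T=T_0+G$ for a suitable $G\in\cG$. Regardless of $G$,
\begin{equation}\label{eq:planted}
\hbox{the restriction of $T$ to $(w\otimes F^n)^d$ equals $\,x_0(w)^d\cdot I_n\,$ for all $[w]\in X(F)$.}
\end{equation}
This already gives $Q_F(T)\geq n$ whenever $\Sigma$ has a solution in $F$.

Let $s$ be the least positive integer with $s^{d-1}\geq24d^2(m+1)n$. Note that $s\geq2$. A tuple $\pi$ of $d$ linear maps $K^s\to V$ has $M=ds(m+1)n$ entries, and $\rho=\lceil s^d/8\rceil$ satisfies $\rho\geq3dM$. Fix a $K$-basis $G_1,\ldots,G_D$ of $\cG$, and write $G=\sum_a g_aG_a$. The equation $T\circ\pi=I_s$ reads
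$$ \sum_{a=1}^D g_a\,(G_a\circ\pi)\,\,=\,\,I_s-T_0\circ\pi . $$
This is a system $\Lambda(\pi)g=b(\pi)$ as in Lemma \ref{lem:count}. We choose $g\in\{0,1\}^D$ outside $\mathcal{B}$. Then $T$ is defined over $K$, and the conditions
\begin{equation}\label{eq:empty}
T\circ\pi=I_s\qquad\hbox{and}\qquad{\rm rank}\,\Lambda(\pi)\geq\rho
\end{equation}
have no common solution $\pi$ over $\Kb$. By the Nullstellensatz, they have none over any field $F\supseteq K$.

Suppose that $Q_F(T)\geq s$. Then $T\circ\pi=I_s$ for some $\pi$ over $F$. The images $A_i$ of the maps $\pi_i$ have dimension $s$, and $\Lambda(\pi)$ is the matrix of the restriction map $\cG_F\to(A_1\otimes\cdots\otimes A_d)^*$. Since (\ref{eq:empty}) has no solution, its rank is less than $s^d/8$. Proposition \ref{prop:subspaces} provides a point $[w]\in X(F)$ and subspaces $B_i\subseteq A_i\cap(w\otimes F^n)$ with $\prod_i\dim B_i>s^d/2$. By Lemma \ref{lem:slice}, applied to the spaces $\pi_i^{-1}(B_i)$, the tensor $T$ does not vanish on $B_1\times\cdots\times B_d$. Now (\ref{eq:planted}) forces $x_0(w)\neq0$, so $\Sigma$ has a solution in $F$.

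Hence, if $\Sigma$ has no solution in $F$, then $Q_F(T)\leq s-1$. By the minimality of $s$, this is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
For fixed $T$ and $r$, the identity (\ref{eq:diag}) is a finite system of polynomial equations over $K$ in the entries of $\pi$. This proves the first assertion. If $K$ is not existentially closed in $F$, then some system $\Sigma$ of degree at most two is solvable in $F$ but not in $K$. Theorem \ref{thm:gap} shows that $\mu_{F/K}(n)=O(n^{1/(d-1)})$. Conversely, $Q_F(T)\geq n$ implies $\GR(T)\geq n$, and the inequality in Theorem \ref{thm:gr} gives $Q_K(T)\geq(n/C_d)^{1/(d-1)}$.
\end{proof}

\begin{example}\rm
Let $p=t^e+c_{e-1}t^{e-1}+\cdots+c_0$ be a polynomial over $K$ of degree $e\geq2$. Its roots correspond to the solutions of the following system in $m=e-1$ unknowns:
$$ x_{i+1}=x_1x_i\quad(1\leq i\leq e-2),\qquad x_1x_{e-1}+c_{e-1}x_{e-1}+\cdots+c_1x_1+c_0=0. $$
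Let $d=3$. For $p=t^2+t+1$ over $\FF_2$, Theorem \ref{thm:gap} gives one tensor of format $2n\times2n\times2n$ whose subrank over $\FF_{2^k}$ is at least $n$ for all even $k$, and less than $21\sqrt n$ for all odd $k$.

The polynomial $p=(t^2-13)(t^2-17)(t^2-221)$ has a root in every completion of $\QQ$, but none in $\QQ$. We get a rational tensor of format $6n\times6n\times6n$ whose subrank is at least $n$ over every completion, and less than $36\sqrt n$ over $\QQ$. Thus the local-global principle for subrank fails by the largest possible order of magnitude.
\hfill$\diamondsuit$
\end{example}

\section{Real Tensors}

For the extension $\CC/\RR$, the ranks in Section 3 can be computed exactly. This brings the upper bound within a factor $(2d)^{1/(d-1)}$ of the lower bound, up to rounding. That factor tends to $1$ as $d$ grows.

\begin{theorem}\label{thm:real}
Fix $d\geq3$. For all sufficiently large $n$, we have
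$$ \bigl\lfloor n^{1/(d-1)}\bigr\rfloor\,\,\leq\,\,\mu_{\CC/\RR}(n)\,\,\leq\,\,(2dn)^{1/(d-1)}. $$
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{prop:basic} and Theorem \ref{thm:univ}. For the upper bound we refine the count in Zuiddam's example. Regard $V=\CC^n$ as a real vector space. A complex-valued $\RR$-multilinear form on $V^d$ has $2^d$ components, according to whether it is linear or antilinear in each argument. Call a component \emph{mixed} if both behaviors occur. Let $\cG$ be the space of real-valued forms that have only mixed components, and consider
$$ T\,\,=\,\,{\rm Re}\Bigl(\,\sum_{l=1}^nz_{1l}\,z_{2l}\cdots z_{dl}\Bigr)\,+\,G\qquad\hbox{for }G\in\cG. $$
On the subspace of $V\otimes_\RR\CC$ where all antilinear functionals vanish, $T$ restricts to $\frac12I_n$. Hence $Q_\CC(T)\geq n$.

Set $s=\lfloor(2dn)^{1/(d-1)}\rfloor+1$. An injective map $\pi_i:\RR^s\to V$ is a complex $n\times s$-matrix whose row space $P_i$ satisfies $P_i+\overline{P_i}=\CC^s$. Write $\dim P_i=s-\alpha_i$, so that $0\leq\alpha_i\leq s/2$. Then $\CC^s$ has a basis consisting of $s-2\alpha_i$ vectors in $P_i\cap\overline{P_i}$, together with $\alpha_i$ further vectors in $P_i$ and $\alpha_i$ further vectors in $\overline{P_i}$.

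The image of $\cG\otimes\CC$ under $G\mapsto G\circ\pi$ is the sum of the tensor products of the spaces $P_i$ or $\overline{P_i}$ in which both choices occur. A product of basis vectors lies in this sum unless its factors are all among the further vectors of the $P_i$, or all among those of the $\overline{P_i}$. So the real linear map $G\mapsto G\circ\pi$ has rank $s^d-2\alpha_1\cdots\alpha_d$.

The complex $n\times s$-matrices of rank $s-\alpha$ form a manifold of real dimension $2(s-\alpha)(n+\alpha)\leq2sn-2\alpha(n-s)$. Fix $\alpha_1,\ldots,\alpha_d$. The forms $G$ that satisfy $T\circ\pi=I_s$ for some $\pi$ with these invariants form a semialgebraic set. Its codimension in $\cG$ is at least
\begin{equation}\label{eq:codim}
s\,(s^{d-1}-2dn)\,\,+\,\,2\Bigl[(n-s)\sum_{i=1}^d\alpha_i\,-\,\prod_{i=1}^d\alpha_i\Bigr].
\end{equation}
The first summand is positive by the choice of $s$. Next,
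$$ \prod_i\alpha_i\,\,\leq\,\,(s/2)^{d-1}\min_i\alpha_i\,\,\leq\,\,\frac{(s/2)^{d-1}}{d}\sum_i\alpha_i, $$
and $(s/2)^{d-1}/d=(2^{2-d}+o(1))\,n$ is at most $n-s$ for large $n$. Thus (\ref{eq:codim}) is positive for all $\alpha_1,\ldots,\alpha_d$. We conclude that $Q_\RR(T)\leq s-1$ for general $G$.
\end{proof}

We end with the constant in Theorem \ref{thm:gr}. Over $\Kb$, a general tensor of format $n\times\cdots\times n$ satisfies $Q_{\Kb}(T)^{d-1}\leq dn=d\cdot\GR(T)$, because (\ref{eq:diag}) imposes $r^d$ independent conditions on $T$ and has only $drn$ unknowns. The least subrank of a tensor of geometric rank $n$ over $\Kb$ therefore lies between $\lfloor n^{1/(d-1)}\rfloor$ and $(dn)^{1/(d-1)}$. Our arguments leave this interval open.

\begin{problem}
Over an algebraically closed field, does every tensor of geometric rank $n$ have subrank at least $(1-o(1))\,(dn)^{1/(d-1)}$?
\end{problem}

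\end{document}
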